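\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^{2n}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definit}[theo]{Definition}

\title{On Humili\`ere's convergence criterion for Viterbo's distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Hu}, V.~Humili\`ere proved that Hamiltonians on $\RN$ which
converge away from a sufficiently small compact set have flows which
converge for Viterbo's distance. We give a short proof of this
criterion. It consists of two cut-offs and the restriction of a
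generating function to a sphere, and it needs neither a suspension nor
a reduction inequality for general coisotropic subspaces.

We also show that a generic translation suffices to produce examples
of such small sets.
\end{abstract}

\section{Introduction.}

Let $U$ be open in $(\RN,\omega_0=dp\wedge dq)$. The symbol $Ham(U)$
stands for the space of smooth functions $H(t,x)$ on $\R\times\RN$
which are $1$-periodic in $t$ and vanish for $x$ outside a compact
subset of $U$. The vector field $X_H$ given by
$\iota_{X_H}\omega_0=dH$ integrates to an isotopy $\phi_H^t$, and the
maps $\phi_H=\phi_H^1$ form a group $\Hm(U)$. We omit $U$ when it is
the whole space. The group $\Hm$ carries Viterbo's distance $\gamma$
\cite{V1}.

\medskip
The purpose of this paper is to simplify the proof of the main theorem
of \cite{Hu}. Its statement involves an invariant $\xi_\infty$, which
measures the sets swept out by a compact set under Hamiltonian
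isotopies. The measurement is made with a stabilization $c^\infty$ of
Viterbo's capacity $c$ (see section \ref{capacities}).

\begin{theo}[{\cite[Theorem 1.1]{Hu}}]\label{main}
Let $K\subset\RN$ be compact, with $\xi_\infty(K)=0$. Let $H$ and
$H_k$, $k\geq1$, be elements of $Ham$ such that
\begin{description}
\item[(i)] one compact set contains the supports of all the $H_k$,
\item[(ii)] $H_k\to H$ uniformly on compact subsets of
$\R\times(\RN\setminus K)$.
\end{description}
Then $\gamma(\phi_{H_k},\phi_H)\to0$.
\end{theo}

As in \cite{Hu}, we compare $\phi_H^{-1}\phi_{H_k}$ with the identity.
Two facts are then needed, and it is their proofs that we change.

The first is an upper bound for $\gamma(\phi_G)$ when $G$ is small
outside a set of small capacity. In \cite[Proposition 3.2]{Hu} it is
obtained from three auxiliary Hamiltonians, using monotonicity, the
triangle inequality and continuity. We use one cut-off and continuity.

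The second is the inequality $c\leq c^\infty$, which carries most of
the weight of the original proof. It is deduced in
\cite[Appendix A]{Hu} from the computation of a suspended flow and
from a reduction inequality for arbitrary linear coisotropic
subspaces. The latter rests on two different reductions, on a normal
form and on an invariance property under linear isotopies. We multiply
the Hamiltonian by a \emph{slowly varying} cut-off in the added
variables. The graph of the new map is then an exact product near a
slice of the base, and the inequality comes from an inclusion of
sublevel sets.

\medskip
The behaviour of minimax values under restriction to a slice is due to
Viterbo \cite[Proposition 5.1]{V1}, and it is also the first step of
\cite[Lemma A.2]{Hu}. The argument closest to ours is that of Bustillo
\cite[Proposition 2.3]{B}, who combines it with a cut-off on
$\RN\times T^*\mathbb{T}^N$. Cant and Zhang \cite[Section 2.1]{CZ} use
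a cut-off in Floer theory on $M\times\mathbb{T}^2$. In both cases the
cut-off depends only on conserved coordinates, which is possible
because the conjugate coordinates are periodic. On $\R^{2N}$, slow
variation takes the place of this conservation. Let us also mention
that Li and Zhang \cite{LZ} prove invariance under stabilization for
capacities defined by sheaves, and that Viterbo \cite{V2} treats
Hamiltonians with a nowhere $\gamma$-coisotropic singular set. None of
these results is assumed here.

\medskip
The examples which accompany Theorem \ref{main} in \cite{Hu} are the
compact submanifolds of dimension at most $n-2$. They are obtained
there by suspension and transversality in a jet bundle. An elementary
general position argument gives them, and somewhat more.

\begin{prop}\label{examples}
If $K\subset\RN$ is compact and $K\times K$ has Hausdorff dimension
less than $2n-2$, then $\xi_\infty(K)=0$.
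\end{prop}

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{invariants}
collects the definitions and the classical facts that we quote. All
numbers attached to \cite{Hu} refer to its arXiv version. Section
\ref{criterion} contains the upper bound (\ref{bound}), the proof of
Theorem \ref{main} (\ref{proof}) and the examples (\ref{small}). The
inequality $c\leq c^\infty$ is proved in the Appendix.

\section{Symplectic invariants.}\label{invariants}

We shall also use Hamiltonians which are only defined for $t\in[0,1]$,
and we write $\|H\|=\sup|H|$. This is harmless. Indeed, if
$\sigma:[0,1]\to[0,1]$ is smooth, equal to $0$ near $0$ and to $1$
near $1$, then $\sigma'(t)H(\sigma(t),x)$ extends periodically and
generates $\phi_H^{\sigma(t)}$. Hence we get no new time-one maps and
no new swept-out sets.

\subsection{Generating functions.}

Let $M$ be a closed manifold and $L\subset T^*M$ a closed Lagrangian
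submanifold. A smooth function $S:M\times\R^m\to\R$ is a
\emph{generating function quadratic at infinity} (g.f.q.i.) of $L$ if
\begin{description}
\item[(G1)] outside a compact set, $S(z,\eta)=Q(\eta)$ for some
non-degenerate quadratic form $Q$,
\item[(G2)] $0$ is a regular value of $\partial_\eta S$,
\item[(G3)] the map $i_S(z,\eta)=(z,\partial_zS(z,\eta))$ is a
bijection from $\Sigma_S=\{\partial_\eta S=0\}$ onto $L$.
\end{description}
Condition (G2) makes $i_S$ an immersion, so that $i_S:\Sigma_S\to L$
is a diffeomorphism.

\begin{theo}[\cite{S,V1,T}]\label{gfqi}
If $L$ is Hamiltonian isotopic to the zero section, it has a g.f.q.i.
Any two of them are related by fibre-preserving diffeomorphisms,
addition of constants, and addition of non-degenerate quadratic forms
in new fibre variables.
\end{theo}

\subsection{Minimax values and Viterbo's distance.}

Cohomology is taken with coefficients in a fixed field. Write
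$S^\lambda=\{S\leq\lambda\}$ and $Q^\lambda=\{Q\leq\lambda\}$. For $a$
large, $S^{-a}=M\times Q^{-a}$, and $H^*(\R^m,Q^{-a})$ is spanned by a
single class $\theta$. Its pull-back by the projection
$\pi:M\times\R^m\to\R^m$ is the Thom class, so the minimax value of
$1\in H^0(M)$ is
$$c(1,S)=\inf\{\lambda\geq-a\mid
\pi^*\theta\neq0\text{ in }H^*(S^\lambda,S^{-a})\}.$$

Put $J(q,p)=(-p,q)$. In midpoint coordinates, the graph of
$\phi\in\Hm$ is the Lagrangian submanifold
$$\Gamma_\phi=\Big\{\Big(\frac{x+\phi(x)}{2},\,J(\phi(x)-x)\Big)
\ \Big|\ x\in\RN\Big\}\subset T^*\RN.$$
It agrees with the zero section outside a compact set. Its closure
$\widehat\Gamma_\phi$ in $T^*\sph^{2n}$, where
$\sph^{2n}=\RN\cup\{\infty\}$, is Hamiltonian isotopic to the zero
section.

\begin{definit}[Viterbo, \cite{V1}]
Let $S$ be a g.f.q.i.\ of $\widehat\Gamma_\phi$, and let $e_\infty$ be
the point of $\Sigma_S$ lying above $\infty$. We set
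$$c_+(\phi)=S(e_\infty)-c(1,S),\qquad
\gamma(\phi)=c_+(\phi)+c_+(\phi^{-1}),$$
and $\gamma(\phi,\psi)=\gamma(\psi^{-1}\phi)$.
\end{definit}

By Theorem \ref{gfqi}, the choice of $S$ does not matter. The usual
expression $\gamma=c_+-c_-$ agrees with this one, because of the
duality formula $c_-(\phi)=-c_+(\phi^{-1})$ of \cite{V1}. Changing the
sign of $J$ would exchange $c_+(\phi)$ and $c_+(\phi^{-1})$, and would
affect neither $\gamma$ nor the capacities below.

We quote two properties. The second one serves only for the examples.

\begin{prop}[Viterbo, \cite{V1}]\label{properties}
Let $F$ and $G$ be compactly supported Hamiltonians.

a) (Continuity) $|\gamma(\phi_F)-\gamma(\phi_G)|\leq2\|F-G\|$. In
particular $\gamma(\phi_F)\leq2\|F\|$.

b) (Displacement) If $F$ is supported in a compact set $C$, and
$\psi\in\Hm$ satisfies $\psi(C)\cap C=\emptyset$, then
$c_+(\phi_F)\leq\gamma(\psi)$.
\end{prop}

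\subsection{The capacities $c$ and $c^\infty$.}\label{capacities}

Viterbo's capacity of an open set $U$ is
$$c(U)=\sup\{c_+(\phi)\mid\phi\in\Hm(U)\}.$$
The next statement is \cite[Lemma 2.7]{Hu}. The Appendix gives a direct
proof.

\begin{lem}\label{stab}
For every open set $U\subset\RN$ and every $N\geq1$, we have
$c(U)\leq c(U\times\R^{2N})$.
\end{lem}

\begin{definit}[Humili\`ere, \cite{Hu}]
For $U$ open and $X$, $K$ compact, we set
$$c^\infty(U)=\lim_{N\to\infty}c(U\times\R^{2N}),\qquad
c^\infty(X)=\inf\{c^\infty(V)\mid V\text{ open},\ X\subset V\},$$
$$\xi_\infty(K)=\sup_{H\in Ham}\,
c^\infty\Big(\bigcup_{t\in[0,1]}\phi_H^t(K)\Big).$$
\end{definit}

Lemma \ref{stab} shows that the limit is non-decreasing and that
$c(U)\leq c^\infty(U)$.

\section{The convergence criterion.}\label{criterion}

\subsection{An upper bound for the distance to $Id$.}\label{bound}

\begin{prop}\label{cutoff}
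Let $U$ be open, let $\delta\geq0$, and let $G$ be a compactly
supported Hamiltonian with $|G|\leq\delta$ on
$[0,1]\times(\RN\setminus U)$. Then
$$\gamma(\phi_G)\leq2c(U)+2\delta.$$
\end{prop}

\begin{proof}
Let $\delta'>\delta$. The points $x$ such that
$\max_t|G(t,x)|\geq\delta'$ form a compact subset of $U$. Choose a
smooth function $\beta:\RN\to[0,1]$, equal to $1$ on this subset and
compactly supported in $U$. Then $\|G-\beta G\|\leq\delta'$, and both
$\phi_{\beta G}$ and its inverse lie in $\Hm(U)$. By continuity,
$$\gamma(\phi_G)\leq\gamma(\phi_{\beta G})+2\delta'
\leq2c(U)+2\delta'.$$
It remains to let $\delta'$ tend to $\delta$.
\end{proof}

\subsection{Proof of the criterion.}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the chain rule, the isotopy $(\phi_H^t)^{-1}\phi_{H_k}^t$ is
generated by
$$G_k(t,x)=(H_k-H)(t,\phi_H^t(x)).$$
The isotopy $(\phi_H^t)^{-1}$ is Hamiltonian as well. Since
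$\xi_\infty(K)=0$, the compact set
$$X=\bigcup_{t\in[0,1]}(\phi_H^t)^{-1}(K)$$
satisfies $c^\infty(X)=0$. Given $\eps>0$, there is therefore an open
set $U\supset X$ with $c(U)\leq c^\infty(U)<\eps$.

Let $D$ be a closed ball containing the supports of $H$ and of all the
$H_k$. Then every $G_k$ vanishes outside $D$. The set
$$Z=\{(t,\phi_H^t(x))\mid t\in[0,1],\ x\in D\setminus U\}$$
is compact, and it avoids $\R\times K$ because $X\subset U$. By (ii),
there are numbers $\delta_k\to0$ such that $|H_k-H|\leq\delta_k$ on
$Z$. Thus $|G_k|\leq\delta_k$ outside $U$, and Proposition
\ref{cutoff} gives
$$\gamma(\phi_{H_k},\phi_H)=\gamma(\phi_{G_k})\leq2\eps+2\delta_k.$$
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\noindent\textit{Remark.} For $s\in[0,1]$, the same bound applies to
$sG_k(st,x)$, whose time-one map is $\phi_{G_k}^s$. Hence
$\gamma(\phi_{H_k}^s,\phi_H^s)\to0$ uniformly in $s$, which is
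convergence for the distance $\gamma_u$ of \cite{Hu}. The other
auxiliary distances of \cite{Hu} do not enter Theorem \ref{main}, and
we do not consider them.

\subsection{Examples of $\xi$-small sets.}\label{small}

\begin{proof}[Proof of Proposition \ref{examples}]
Let $H\in Ham$ and $X=\bigcup_{t\in[0,1]}\phi_H^t(K)$. Fix $R$ such
that $X\subset\{|x|<R\}$. The difference set $X-X$ is the image of
$[0,1]^2\times K\times K$ under the Lipschitz map
$$(s,t,x,x')\mapsto\phi_H^s(x)-\phi_H^t(x').$$
Its Hausdorff dimension is less than $2n$, so it has measure zero.
We may therefore pick $v\notin X-X$, with $|v|<1$ as small as we wish.
By compactness, $X$ has an open neighbourhood $U\subset\{|x|<R\}$ such
that $U\cap(U+v)=\emptyset$.

Let $C$ be a compact subset of $U\times\R^{2N}$. The translation by
$(v,0)$ is generated by a linear function $\ell(x)$ with
$|\ell(x)|\leq|v||x|$. Multiply $\ell$ by a cut-off with values in
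$[0,1]$, compactly supported in $\{|x|<R+1\}\times\R^{2N}$ and equal
to $1$ near $\bigcup_{t\in[0,1]}(C+t(v,0))$. The resulting Hamiltonian
has norm at most $(R+1)|v|$, and its time-one map displaces $C$.
Proposition \ref{properties} now yields
$$c(U\times\R^{2N})\leq2(R+1)|v|$$
for all $N$. Hence $c^\infty(X)=0$.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{stab}.}

Let $G\in Ham(U)$. We construct $F\in Ham(U\times\R^{2N})$ such that
$c_+(\phi_G)\leq c_+(\phi_F)$.

\medskip
\noindent\textit{The slow cut-off.} Dilating a bump function, we find
a compactly supported smooth function $\chi$ on $\R^{2N}$ such that
$\chi=1$ on $\{|y|\leq2\}$ and $\|G\|\,|d\chi|\leq1$ everywhere. Set
$$F(t,x,y)=\chi(y)G(t,x),\qquad\text{so that}\qquad
X_F=(\chi X_G,\,GX_\chi).$$
Write $(x',y')=\phi_F(x,y)$. The coordinate $y$ moves with speed at
most $1$, so $|y'-y|\leq1$. Moreover, $(x',y')=(\phi_G(x),y)$ whenever
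$|y|<2$. Let $B$ be the open unit ball of $\R^{2N}$, and $0_B$ the zero
section of $T^*B$. If the midpoint $(y+y')/2$ lies in $B$, then
$|y|<3/2$. Therefore
\begin{equation}\label{product}
\Gamma_{\phi_F}\cap T^*(\RN\times B)=\Gamma_{\phi_G}\times0_B.
\end{equation}

\noindent\textit{The slice.} In $M=\sph^{2n+2N}$, consider the round
subsphere $M_0=(\RN\times\{0\})\cup\{\infty\}$. Let $S$ be a g.f.q.i.\
of $\widehat\Gamma_{\phi_F}$, and let $S_0$ be its restriction to
$M_0\times\R^m$. We claim that $S_0$ is a g.f.q.i.\ of
$\widehat\Gamma_{\phi_G}$.

Condition (G1) holds with the same form $Q$. Next, $\Sigma_{S_0}$ is
the part of $\Sigma_S$ above $M_0$, and $i_{S_0}$ is $i_S$ followed by
the restriction of covectors to $TM_0$. So (G3) follows from
\eqref{product} and from the fact that both graphs agree with the zero
section near $\infty$. The same two facts show that the projection
$\widehat\Gamma_{\phi_F}\to M$ is transverse to $M_0$. Since $i_S$ is a
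diffeomorphism, this means that at every $e\in\Sigma_{S_0}$,
$$T_e\Sigma_S+T_e(M_0\times\R^m)=T_e(M\times\R^m).$$
The differential of $\partial_\eta S$ at $e$ is onto and vanishes on
the first summand. Its restriction to the second summand is thus onto,
which is (G2).

\medskip
\noindent\textit{The comparison.} For $a$ large and $\lambda\geq-a$,
we have an inclusion of pairs
$$(S_0^\lambda,S_0^{-a})\subset(S^\lambda,S^{-a})$$
which commutes with the projections to $\R^m$. If $\pi^*\theta$ is
non-zero on the smaller pair, it is non-zero on the larger one. Hence
$c(1,S)\leq c(1,S_0)$. The point $e_\infty$ is the same for $S$ and
for $S_0$, and so
$$c_+(\phi_G)=S(e_\infty)-c(1,S_0)\leq S(e_\infty)-c(1,S)
=c_+(\phi_F)\leq c(U\times\R^{2N}).$$
Taking the supremum over $G$ proves the lemma.\qed

\end{document}
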